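\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^{\imath}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ta}{\tilde\alpha}

\begin{document}

\title{Connected Components of $\imath$Crystals for Split Quantum Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, Secondary 17B10, 05E10}
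\keywords{Quantum symmetric pairs, coideal subalgebras, crystals, branching rules}

\begin{abstract}
Deleting every second edge from each string of a Kashiwara crystal produces Watanabe's $\imath$crystal, the limit at $q=\infty$ of the action of a split quantum symmetric pair coideal subalgebra. For $\mathfrak{sl}_N$, the connected components of this graph describe the restriction to the orthogonal group. We settle the corresponding question for all simple Lie algebras: the components describe the restriction to the fixed subalgebra of the Chevalley involution if and only if the Lie algebra is of type A. In every other type we give an explicit infinite family of highest weights for which the components match no decomposition into submodules, and we show that some simple module of the coideal subalgebra has a reducible crystal limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

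Kashiwara's crystals \cite{Ka} reduce many questions about representations of a semisimple Lie algebra $\g$ to questions about graphs. They can do so because the crystal of a simple module is connected. One decomposes a tensor product, or restricts to a Levi subalgebra, by listing connected components.

Let $\kk$ be the subalgebra of $\g$ fixed by the Chevalley involution. The quantum analog of $U(\kk)$ is a coideal subalgebra $\Ui$ of the quantized enveloping algebra, generated by one element $B_i$ for each simple root (\cite{GK}, \cite{L2}, \cite{Ko}). Bao and Wang \cite{BW} constructed canonical bases for these coideals. Watanabe (\cite{W2}, \cite{W4}) studied them at $q=\infty$ and found operators $\tilde B_i$ that play the part of the Kashiwara operators. On the crystal $\B(\lambda)$ of a simple $\g$-module, these operators give a graph $\Gamma(\lambda)$ with a very short description:
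\begin{center}
\emph{keep the edge from $b$ to $\tilde f_ib$ if $\varphi_i(b)$ is odd, and delete it otherwise.}
\end{center}
Each vertex carries labels $\beta_i(b)$, which record the absolute values of the eigenvalues of the generators $e_i+f_i$ of $\kk$.

For $\g=\mathfrak{sl}_N$, Watanabe used this structure to obtain a branching rule and a tableau model for the orthogonal groups (\cite{W2}, \cite{W3}). The components of $\Gamma(\lambda)$ correspond to the irreducible $O_N$-summands. The graph makes sense in every type, so one is led to ask whether its components always give the branching from $\g$ to $\kk$. Small cases are encouraging. For the adjoint representation of $E_8$ there are two components, with $120$ and $128$ vertices, as the restriction to $\mathfrak{so}_{16}$ requires. To our knowledge the question has remained open outside type A. We answer it here.

Call $\Gamma(\lambda)$ \emph{realizable} if the simple $\g$-module of highest weight $\lambda$ is a direct sum of $\kk$-submodules, one for each component, whose eigenvalues agree with the labels of that component (Definition \ref{def:real}). The submodules are not required to be irreducible, so every version of the component rule implies realizability. Write $\ta$ for the highest root and $P^+$ for the set of dominant weights.

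\begin{thmA}[Theorem \ref{thm:main}]
Let $\g$ be simple. Then $\Gamma(\lambda)$ is realizable for all $\lambda\in P^+$ if and only if $\g$ is of type A. If $\g$ has two root lengths, realizability fails for all $\lambda\in\ta+2P^+$. If $\g$ is of type $D_n$ with $n\geq4$, or of type $E_6$, $E_7$ or $E_8$, it fails for all $\lambda\in2\ta+2P^+$.
\end{thmA}

The proof also shows that Kashiwara's connectedness theorem has no direct analog for these coideals.

\begin{thmB}[Theorem \ref{thm:red}]
If $\g$ is simple and not of type A, then some finite-dimensional simple $\Ui$-module has a crystal limit that is reducible under the operators $\tilde B_i$ and the labels $\beta_i$.
\end{thmB}

The positive half of Theorem A is due to Watanabe, and we include a short proof in the form we need. The new content is the treatment of all other types. Disconnected crystals were observed earlier for the non-split coideals of type AIII in \cite{W1}, where additional operators were introduced to connect them. Coideal methods also give a branching rule in type AII \cite{NSW}. For the comparison of quantum and classical branching in general, see Kolb and Meereboer \cite{KM}.

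A counterexample for a Levi subalgebra does not automatically give one for $\g$, because the additional edges may join components. We avoid this difficulty by comparing two numbers: the dimension of the largest submodule on which the eigenvalues of the $B_i$ obey a given bound, and the number of vertices in components that obey the same bound. In types D and E, the three simple roots next to the branch node are strongly orthogonal. The corresponding $B_i$ commute and can be used as elements of a quantum Cartan subalgebra, as in \cite{L3}. A computation in one of their joint eigenspaces, of dimension four, separates the two numbers in all of these types at once.

The paper is arranged as follows. Section \ref{sec:graphs} introduces the graphs and their tensor product rule. Section \ref{sec:qsp} reviews the coideal subalgebra and its limit at $q=\infty$. The obstruction to realizability is set up in Section \ref{sec:obs} and is shown to occur in Section \ref{sec:wit}. Section \ref{sec:A} treats type A. The main theorems are assembled in Section \ref{sec:main}, and Section \ref{sec:ex} makes the case of $D_4$ explicit. An appendix lists the notation.

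\section{Crystals and Their Graphs}\label{sec:graphs}

\subsection{Notation in the Classical Setting}\label{sec:class}

Let $\g$ be a complex simple Lie algebra with Chevalley generators $e_i,f_i,h_i$ for $i\in I$, root system $\Delta$ and simple roots $\alpha_i$. Let $\theta$ be the involution that exchanges $e_i$ with $f_i$ and sends $h_i$ to $-h_i$. Write $\g=\kk\oplus\pp$ for its decomposition into $\pm1$ eigenspaces. The elements
\[
y_i=e_i+f_i
\]
generate $\kk$. The $\kk$-module $\pp$ is either simple or the sum of two mutually dual simple modules.

A Cayley transform conjugates $y_i$ to $h_i$ (\cite{Kn}, Chapter VI, Section 7). This can be done simultaneously for any set of pairwise non-adjacent nodes. In particular, $y_i$ acts semisimply with integer eigenvalues on finite-dimensional $\g$-modules.

If $\alpha_j$ is long, the eigenvalues of $y_j$ on $\g$ lie in $\{0,\pm1,\pm2\}$. The eigenvectors for $\pm2$ span $\C h_j+\C(e_j-f_j)\subset\pp$. Hence
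\begin{equation}\label{eq:konly}
\text{for $\alpha_j$ long, the eigenvalues of $y_j$ on $\kk$ lie in $\{0,\pm1\}$.}
\end{equation}
When all roots have the same length, we regard them as long.

Write $V^1(\lambda)$ for the simple $\g$-module of highest weight $\lambda$ and $\B(\lambda)$ for its crystal. The highest and lowest weight elements of $\B(\lambda)$ are denoted $b^+_\lambda$ and $b^-_\lambda$. All crystals below are crystals of finite-dimensional modules.

\subsection{The Graph of a Crystal}

Following \cite{W2} and \cite{W4}, for an element $b$ of a crystal $\B$ we set
\[
\big(\beta_i(b),\ \tilde B_ib\big)=
\begin{cases}
\big(\varepsilon_i(b),\ \tilde e_ib\big)&\text{if $\varphi_i(b)$ is even,}\\
\big(\varepsilon_i(b)+1,\ \tilde f_ib\big)&\text{if $\varphi_i(b)$ is odd.}
\end{cases}
\]
Then $\tilde B_ib=0$ exactly when $\beta_i(b)=0$. On the remaining elements, $\tilde B_i$ is an involution that preserves $\beta_i$. Let $\Gamma(\B)$ be the graph with vertex set $\B$, labels $\beta_i$, and an edge of color $i$ between $b$ and $\tilde B_ib$. Set $\Gamma(\lambda)=\Gamma(\B(\lambda))$.

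On an $i$-string with $n+1$ elements, the values of $\beta_i$ are the absolute values of $n,n-2,\dots,-n$. So the values of $\beta_i$ on $\B(\lambda)$, counted with multiplicity, are the absolute values of the eigenvalues of $y_i$ on $V^1(\lambda)$. The question is whether this holds one component at a time.

\begin{definition}\label{def:real}
The graph $\Gamma(\lambda)$ is \emph{realizable} if there is a decomposition $V^1(\lambda)=\bigoplus_CW_C$ into $\kk$-submodules, indexed by the connected components $C$, with the following property. For all $C$ and $i$, the multiset $\{\beta_i(b)\mid b\in C\}$ is the multiset of absolute values of the eigenvalues of $y_i$ on $W_C$.
\end{definition}

\subsection{Tensor Products}

We use the convention of \cite{W4}. The operator $\tilde e_i$ acts on the first factor of $c\otimes v$ if and only if $\varepsilon_i(c)>\varphi_i(v)$, and $\tilde f_i$ does so if and only if $\varepsilon_i(c)\geq\varphi_i(v)$. Thus
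\begin{align*}
\varepsilon_i(c\otimes v)&=\varepsilon_i(v)+\max(0,\varepsilon_i(c)-\varphi_i(v)),\\
\varphi_i(c\otimes v)&=\varphi_i(c)+\max(0,\varphi_i(v)-\varepsilon_i(c)).
\end{align*}
Substituting into the definitions gives Watanabe's tensor product rule:
\begin{equation}\label{eq:tensor}
\big(\beta_i(c\otimes v),\ \tilde B_i(c\otimes v)\big)=
\begin{cases}
\big(\beta_i(c)-\varphi_i(v)+\varepsilon_i(v),\ \tilde B_ic\otimes v\big)&\text{if }\varphi_i(v)-\beta_i(c)<0,\\
\big(\varepsilon_i(v),\ c\otimes\tilde e_iv\big)&\text{if }\varphi_i(v)-\beta_i(c)\in\{0,2,4,\dots\},\\
\big(\varepsilon_i(v)+1,\ c\otimes\tilde f_iv\big)&\text{if }\varphi_i(v)-\beta_i(c)\in\{1,3,5,\dots\}.
\end{cases}
\end{equation}
Consequently, if $C$ is a union of components, then so is $C\otimes\B$. Moreover, the labelled graph $C\otimes\B$ depends only on the labelled graph $C$ and the crystal $\B$.

\subsection{The Adjoint Crystal}\label{sec:adj}

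The crystal $\B(\ta)$ consists of elements $b_\gamma$ for $\gamma\in\Delta$ and $z_i$ for $i\in I$. Its arrows of color $i$ are $b_\gamma\to b_{\gamma-\alpha_i}$ whenever $\gamma-\alpha_i\in\Delta$, together with $b_{\alpha_i}\to z_i\to b_{-\alpha_i}$ (see \cite{BFKL}). In $\Gamma(\ta)$ the edge from $b_{\alpha_i}$ to $z_i$ is deleted, the edge from $z_i$ to $b_{-\alpha_i}$ is kept, and $\beta_i(z_i)=2$.

\section{Quantum Symmetric Pairs at $q=\infty$}\label{sec:qsp}

\subsection{Definitions}\label{sec:def}

Let $\U$ be the quantized enveloping algebra of $\g$, with generators $E_i,F_i,K_i^{\pm1}$. The coproduct sends $E_i$ to $E_i\otimes1+K_i\otimes E_i$ and $F_i$ to $F_i\otimes K_i^{-1}+1\otimes F_i$. As usual, $q_i$ is the power of $q$ attached to the length of $\alpha_i$, and $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$. The subalgebra $\Ui$ is generated by the elements
\[
B_i=F_i+q_i^{-1}E_iK_i^{-1}.
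\]
On a tensor product, $B_i$ acts as
\begin{equation}\label{eq:cop}
B_i\otimes K_i^{-1}+1\otimes B_i,
\end{equation}
so $\Ui$ is a right coideal. If $i$ and $j$ are not adjacent, then $B_i$ and $B_j$ commute.

These algebras are defined over $\mathbb{Q}(q)$. We extend scalars to the algebraically closed field $\mathbb{K}$ of complex Puiseux series in $q^{-1}$. Let $V(\lambda)$ be the simple $\U$-module of type 1 with highest weight $\lambda$. In what follows, $V$ denotes one of these modules or a tensor product of two of them. We write $\B$ for its crystal and $V^1$ for its classical limit.

We use two known results. The first is the Cartan--Helgason theorem for split pairs (\cite{Kn}, Theorem 8.49) together with its quantum version (\cite{L1}, \cite{L2}).

\begin{theorem}\label{thm:CH}
The subspace of $V(\lambda)$ killed by all the $B_i$ has dimension $1$ if $\lambda\in2P^+$ and dimension $0$ otherwise. The same holds for the subspace of $V^1(\lambda)$ killed by $\kk$.
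\end{theorem}

The second concerns the limit at $q=\infty$. The module $V$ carries a positive definite Hermitian form for which $F_i$ and $q_i^{-1}E_iK_i^{-1}$ are adjoint. On a tensor product it is the product form. In particular, each $B_i$ is self-adjoint.

The canonical basis, or the tensor product of the canonical bases, is orthonormal at $q=\infty$ \cite{Ka}. Hence the vectors $v$ with $(v,v)$ regular at $q=\infty$ form the crystal lattice, and its reduction is the Hilbert space $\C\B$ with orthonormal basis $\B$. For a subspace $Y\subseteq V$, write $\overline Y\subseteq\C\B$ for the reduction of its intersection with the lattice. We call $\overline Y$ the \emph{crystal limit} of $Y$.

\begin{lemma}[\cite{W2}, \cite{W4}]\label{lem:rank1}
The element $B_i$ acts semisimply on $V$, with eigenvalues of the form $[k]_i$ for $k\in\mathbb{Z}$. The crystal limit of its kernel is spanned by the $b$ with $\beta_i(b)=0$. For $k>0$, the crystal limit of the eigenspace for $\pm[k]_i$ is spanned by the vectors $b\pm\tilde B_ib$ with $\beta_i(b)=k$.
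\end{lemma}

\subsection{Crystal Limits of Submodules}\label{sec:lim}

Orthogonal projections do not increase norms. So the orthogonal projection $p_Y$ onto a subspace $Y$ preserves the crystal lattice, and it reduces to the orthogonal projection onto $\overline Y$. It follows that $\dim\overline Y=\dim Y$, that orthogonal direct sums reduce to orthogonal direct sums, and that
\begin{equation}\label{eq:cap}
\overline{Y\cap Y'}=\overline Y\cap\overline{Y'}\qquad\text{whenever $p_Y$ and $p_{Y'}$ commute.}
\end{equation}

Let $\mathcal{A}$ be the algebra of operators on $\C\B$ generated by the $\tilde B_i$, extended linearly, and by the projections onto the spans of the sets $\{b\mid\beta_i(b)=k\}$. By Lemma \ref{lem:rank1}, $\mathcal{A}$ is also generated by the reductions of the spectral projections of the $B_i$.

If $Y$ is a $\Ui$-submodule, then $p_Y$ commutes with the self-adjoint operators $B_i$, and so $\overline Y$ is an $\mathcal{A}$-submodule. In this case $\pm[k]_i$ occurs as an eigenvalue of $B_i$ on $Y$, for at least one sign, exactly when some vector of $\overline Y$ involves a vertex $b$ with $\beta_i(b)=|k|$.

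\section{An Obstruction to Realizability}\label{sec:obs}

\subsection{Bounded Submodules}\label{sec:bdd}

Fix a subset $J\subseteq I$ and an integer $m\geq0$. We attach three objects to this pair.
\begin{itemize}
\item $X=X(V)$ is the largest $\Ui$-submodule of $V$ on which every $B_j$ with $j\in J$ has only eigenvalues $[k]_j$ with $|k|\leq m$.
\item $X^1$ is the largest $\kk$-submodule of $V^1$ on which every $y_j$ with $j\in J$ has only eigenvalues of absolute value at most $m$.
\item $\G$ is the union of the components of $\Gamma(\B)$ on which $\beta_j\leq m$ for all $j\in J$.
\end{itemize}
Every $\Ui$-endomorphism of $V$ preserves $X$. Hence $p_X$ commutes with $p_Y$ for every $\Ui$-submodule $Y$, and $X(Y)=X\cap Y$.

\begin{lemma}\label{lem:support}
The space $\C\G$ is the largest $\mathcal{A}$-submodule of $\C\B$ whose vectors involve only vertices $b$ with $\beta_j(b)\leq m$ for all $j\in J$. In particular, $\overline X\subseteq\C\G$.
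\end{lemma}

\begin{proof}
Clearly $\C\G$ is such a submodule. Let $M$ be another one. If a vector $x\in M$ involves $b$ and $\tilde B_ib\neq0$, then $\tilde B_ix\in M$ involves $\tilde B_ib$. So the vertices involved in $M$ form a union of components, and these components lie in $\G$.
\end{proof}

\subsection{Specialization}

We next compare $X$ with $X^1$. Much more general comparisons of this kind are studied in \cite{KM}.

\begin{lemma}\label{lem:spec}
We have $\dim X=\dim X^1$. More generally, let $S$ be a set of pairwise non-adjacent nodes and let $k_i\in\mathbb{Z}$ for $i\in S$. Then the subspaces
\[
\{v\in X\mid B_iv=[k_i]_iv\text{ for }i\in S\}\quad\text{and}\quad\{v\in X^1\mid y_iv=k_iv\text{ for }i\in S\}
\]
have the same dimension.
\end{lemma}

\begin{proof}
The subspaces on the quantum side are cut out by linear equations over $\mathbb{Q}(q)$. We may therefore compute their dimensions over the fraction field of $R=\C[[q-1]]$.

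Let $V_R$ be the $R$-span of the canonical basis, or of the tensor product of the canonical bases. The $B_i$ preserve $V_R$ and reduce to the $y_i$ at $q=1$. The eigenvalues $[k]_i$ remain distinct at $q=1$. So the spectral projections of $B_i$ also preserve $V_R$, and they reduce to those of $y_i$.

Since $\Ui$ is a right coideal, $\operatorname{End}_{\Ui}(V)$ is isomorphic to the space of $\Ui$-invariants in $V\otimes V^*$. By Theorem \ref{thm:CH}, it has the same dimension as $\operatorname{End}_{\kk}(V^1)$. The commutant of the $B_i$ in $\operatorname{End}_R(V_R)$ is a saturated $R$-submodule of that rank. Hence it maps onto $\operatorname{End}_{\kk}(V^1)$.

The $\kk$-module $V^1$ is semisimple. Choose a decomposition of it into simple summands and lift the corresponding orthogonal idempotents to the commutant, which is possible since $R$ is complete. This decomposes $V_R$ into $B_i$-stable summands with simple reductions. Each summand is then simple over the fraction field. Its joint eigenspaces have the same dimensions as those of its reduction. The modules $X$ and $X^1$ are therefore sums of corresponding summands, and the lemma follows.
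\end{proof}

\subsection{Witnesses}\label{sec:witdef}

\begin{definition}
A vertex $b\in\B$ is a \emph{witness} for $V$, with respect to $(J,m)$, if $b\in\G$ and $b\notin\overline X$.
\end{definition}

\begin{proposition}\label{prop:obs}
If $V(\lambda)$ has a witness, then $\Gamma(\lambda)$ is not realizable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support} and Lemma \ref{lem:spec}, the existence of a witness gives
\[
|\G|>\dim\overline X=\dim X=\dim X^1.
\]
If $\Gamma(\lambda)$ were realizable, then $W_C\subseteq X^1$ and $\dim W_C=|C|$ for every component $C\subseteq\G$. This would give $|\G|\leq\dim X^1$.
\end{proof}

The summand $V(\mu+\lambda)$ of $V(\mu)\otimes V(\lambda)$ has crystal limit $\C\B(\mu+\lambda)$. By \eqref{eq:cap}, a witness for the tensor product that lies in $\B(\mu+\lambda)$ is a witness for $V(\mu+\lambda)$. The next lemma is a crystal form of Kostant's observation \cite{Kos} that branching multiplicities increase along spherical weights.

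\begin{lemma}\label{lem:prop}
If $V(\lambda)$ has a witness, then so does $V(\lambda+2\nu)$ for every $\nu\in P^+$.
\end{lemma}

\begin{proof}
Let $v^0\in V(2\nu)$ be a nonzero vector killed by all the $B_i$ (Theorem \ref{thm:CH}). The only vertex of $\B(2\nu)$ at which all the $\beta_i$ vanish is $b^+_{2\nu}$. So this vertex spans the crystal limit of $\mathbb{K}v^0$.

By \eqref{eq:cop}, $Y=v^0\otimes V(\lambda)$ is a $\Ui$-submodule of $V=V(2\nu)\otimes V(\lambda)$ isomorphic to $V(\lambda)$. Thus \eqref{eq:cap} gives
\[
\overline{X(V)}\cap\big(b^+_{2\nu}\otimes\C\B(\lambda)\big)=b^+_{2\nu}\otimes\overline{X(V(\lambda))}.
\]
By \eqref{eq:tensor}, the set $b^+_{2\nu}\otimes\B(\lambda)$ is a union of components isomorphic to $\Gamma(\lambda)$. Hence $b^+_{2\nu}\otimes b$ is a witness for $V$ whenever $b$ is a witness for $V(\lambda)$. Finally, each $\tilde e_i$ acts on the second factor of $b^+_{2\nu}\otimes b$, so this vertex lies in $\B(2\nu+\lambda)$.
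\end{proof}

\section{Constructing Witnesses}\label{sec:wit}

\subsection{Two Root Lengths}

\begin{proposition}\label{prop:nsl}
Suppose that $\g$ has two root lengths. Let $J$ be the set of short nodes. Set $m=2$ in type $G_2$ and $m=0$ in types B, C and $F_4$. Then $z_l$ is a witness for $V(\ta)$ for each long node $l$.
\end{proposition}

\begin{proof}
We first show that $z_l\in\G$. Suppose that $\g$ is of type B, C or $F_4$. Let $\Delta_L^+$ be the set of positive roots supported on long nodes. All of these roots are long. Consider
\[
\Sigma=\{z_i\mid i\notin J\}\cup\{b_{-\gamma}\mid\gamma\in\Delta_L^+\}.
\]
By Section \ref{sec:adj}, no edge whose color is a long node leaves $\Sigma$.

Let $j\in J$ and $\gamma\in\Delta_L^+$. Then $-\gamma+\alpha_j$ is neither a root nor zero, so $\varepsilon_j(b_{-\gamma})=0$. Hence $\varphi_j(b_{-\gamma})=-\gamma(h_j)$, which is even because $\gamma$ is long and $\alpha_j$ is short. Thus $\beta_j(b_{-\gamma})=0$. Also $\beta_j(z_i)=0$ for $i\notin J$. So $\Sigma$ is a union of components on which $\beta_j=0$ for all $j\in J$, and $z_l\in\Sigma\subseteq\G$.

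In type $G_2$, let $\alpha_1$ be short and $\alpha_2$ long. The component of $z_2$ is the path
\[
z_2\ \overset{2}{\text{---}}\ b_{-\alpha_2}\ \overset{1}{\text{---}}\ b_{-\alpha_1-\alpha_2}\ \overset{2}{\text{---}}\ b_{-\alpha_1}\ \overset{1}{\text{---}}\ z_1 .
\]
Indeed, the edge from $b_{-\alpha_1-\alpha_2}$ to $b_{-2\alpha_1-\alpha_2}$ is deleted because $\varphi_1(b_{-\alpha_1-\alpha_2})=2$. Along this path $\beta_1$ takes the values $0,1,1,2,2$. So again $z_2\in\G$.

We now show that $z_l\notin\overline X$. For $j\in J$, the element $y_j$ has an eigenvalue of absolute value greater than $m$ on $\pp$. In types B, C and $F_4$ this is the eigenvalue $2$ on $\C h_j+\C(e_j-f_j)$. In type $G_2$, take an eigenvector $x$ of $y_1$ with eigenvalue $3$ in the span of the root spaces of $\alpha_2+k\alpha_1$ for $0\leq k\leq3$. Then $x-\theta x$ is a nonzero vector in $\pp$ with the same eigenvalue.

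Since $\pp$ is simple or the sum of two dual simple modules, it follows that $X^1\cap\pp=0$. The module $X^1$ is $\theta$-stable, so $X^1\subseteq\kk$. By \eqref{eq:konly} and Lemma \ref{lem:spec}, $B_l$ does not have the eigenvalues $\pm[2]_l$ on $X$. Hence $\overline X$ involves no vertex with $\beta_l=2$. Since $\beta_l(z_l)=2$, we conclude that $z_l\notin\overline X$.
\end{proof}

\subsection{Types D and E: a Joint Eigenspace}\label{sec:DE}

Now let $\g$ be of type $D_n$ with $n\geq4$, or of type $E_6$, $E_7$ or $E_8$. Here $q_i=q$, and we drop the subscript from $[k]_i$. Label the branch node by $0$ and its three neighbors by $1,2,3$. For $S\subseteq\{1,2,3\}$, set
\[
\gamma_S=\alpha_0+\sum_{j\in S}\alpha_j,\qquad\delta=\gamma_{\{1,2,3\}}.
\]

We use Lusztig's description of the quantum adjoint module \cite{Lu}. Its canonical basis consists of vectors $v_\gamma$ for $\gamma\in\Delta$ and $t_i$ for $i\in I$, which reduce to $b_\gamma$ and $z_i$. The action of $F_i$ is given by
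\begin{gather*}
F_iv_\gamma=v_{\gamma-\alpha_i}\ \text{ if }\gamma(h_i)=1,\qquad F_iv_{\alpha_i}=t_i,\\
F_it_i=[2]v_{-\alpha_i},\qquad F_it_j=v_{-\alpha_i}\ \text{ if $j$ is adjacent to $i$},
\end{gather*}
and $F_i$ kills the other basis vectors. The formulas for $E_i$ are obtained by negating all roots. The $v_\gamma$ are extremal vectors, so they are orthonormal, and they are orthogonal to the $t_i$.

If $\gamma(h_i)=1$, then $B_i$ interchanges $v_\gamma$ and $v_{\gamma-\alpha_i}$, and one checks that
\begin{equation}\label{eq:two}
(K_i^{-1}+B_i)(q^{-1}v_\gamma+v_{\gamma-\alpha_i})=[2]\,(q^{-1}v_\gamma+v_{\gamma-\alpha_i}).
\end{equation}
Define four vectors in $V(\ta)$, where each sum runs over $S\subseteq\{1,2,3\}$:
\[
x_+=\sum_Sv_{\gamma_S},\qquad x_-=\sum_Sv_{-\gamma_S},\qquad
u_+=\sum_Sq^{-|S|}v_{\gamma_S},\qquad u_-=\sum_Sq^{|S|-3}v_{-\gamma_S}.
\]
For $j=1,2,3$ we have $B_jx_\pm=x_\pm$. By \eqref{eq:two}, we also have $(K_j^{-1}+B_j)u_\pm=[2]u_\pm$. At $q=\infty$, the vector $u_+$ reduces to $b_{\alpha_0}$ and $u_-$ reduces to $b_{-\delta}$.

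Set $V=V(\ta)\otimes V(\ta)$ and $D=\mathbb{K}x_++\mathbb{K}x_-$, and let
\[
E=\{v\in V\mid B_1v=B_2v=B_3v=[2]v\}.
\]
For the rest of this section we take $J=I$ and $m=2$.

\begin{lemma}\label{lem:E}
We have $E=(D\otimes u_+)\oplus(D\otimes u_-)$, and $X\cap E\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cop}, the four-dimensional space on the right is contained in $E$. By Lemma \ref{lem:spec}, applied with $J$ empty, and a Cayley transform, $\dim E$ is the dimension of the subspace of $\g\otimes\g$ on which $h_1,h_2,h_3$ all act by $2$.

For a weight $\gamma$ of $\g$, we have $\gamma(h_1)+\gamma(h_2)+\gamma(h_3)\leq3$. Equality holds only if all three terms are $1$, because $\gamma(h_j)=2$ forces $\gamma=\alpha_j$. Normalize the roots to have squared length $2$. A root with all three terms equal to $1$ has the form
\[
\tfrac12(\alpha_1+\alpha_2+\alpha_3)+\eta,
\]
where $\eta$ is orthogonal to $\alpha_1,\alpha_2,\alpha_3$ and $(\eta,\eta)=\frac12$. The inner product $\frac32+(\eta,\eta')$ of two such roots is an integer, so $\eta'=\pm\eta$. Hence the only such roots are $\delta$ and $-\alpha_0$. It follows that $\dim E=4$.

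For the second assertion, choose a nonzero vector $x$ in the span of the root spaces of the $\gamma_S$ with $[y_j,x]=x$ for $j=1,2,3$. Then $x'=x+\theta x$ is a nonzero vector in $\kk$ with the same property. By \eqref{eq:konly} we have $\kk\otimes\kk\subseteq X^1$. So $x'\otimes x'$ is a vector in $X^1$ on which $y_1,y_2,y_3$ act by $2$. Lemma \ref{lem:spec} now gives $X\cap E\neq0$.
\end{proof}

\subsection{Types D and E: the Witness}

The point of the next lemma is that $u_+$ and $u_-$ appear with coefficients of the same size, so that both survive at $q=\infty$.

\begin{lemma}\label{lem:mix}
We have $X\cap E\subseteq D\otimes(u_+-u_-)$.
\end{lemma}

\begin{proof}
Set $w=q^{-3}v_{\alpha_1}+q^{-1}t_1+v_{-\alpha_1}$. We have
\[
B_1v_{\alpha_1}=t_1,\qquad B_1t_1=q^{-1}[2]v_{\alpha_1}+[2]v_{-\alpha_1},\qquad B_1v_{-\alpha_1}=qt_1,
\]
and these formulas give $(K_1^{-1}+B_1)w=[3]w$. By \eqref{eq:cop}, $B_1$ acts by $[3]$ on $D\otimes w$. Since $B_1$ is self-adjoint and $m=2$, the space $D\otimes w$ is orthogonal to $X$.

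Next we compute
\[
B_0w=q^{-3}v_{\alpha_0+\alpha_1}+q^{-2}v_{\alpha_0}+q^{-1}v_{-\alpha_0}+v_{-\alpha_0-\alpha_1}.
\]
Therefore
\begin{align*}
(B_0u_+,w)&=(u_+,B_0w)=q^{-1}q^{-3}+q^{-2}=q^{-4}+q^{-2},\\
(B_0u_-,w)&=(u_-,B_0w)=q^{-3}q^{-1}+q^{-2}=q^{-4}+q^{-2}.
\end{align*}
Also $(K_0^{-1}u_\pm,w)=0$, since $u_\pm$ and $w$ have no weights in common.

Let $v\in X\cap E$. By Lemma \ref{lem:E}, we can write $v=d_+\otimes u_++d_-\otimes u_-$ with $d_\pm\in D$. Since $B_0v\in X$, equation \eqref{eq:cop} gives, for all $d\in D$,
\[
0=(B_0v,\ d\otimes w)=(q^{-4}+q^{-2})\,(d_++d_-,\ d).
\]
Hence $d_-=-d_+$.
\end{proof}

\begin{proposition}\label{prop:DE}
In types D and E, the module $V(2\ta)$ has a witness with respect to $(I,2)$.
\end{proposition}

\begin{proof}
The projection $p_E$ is a product of commuting spectral projections of $B_1,B_2,B_3$, so it commutes with $p_X$. By \eqref{eq:cap}, Lemma \ref{lem:E} and Lemma \ref{lem:mix},
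\begin{equation}\label{eq:XE}
0\neq\overline X\cap\overline E\subseteq\overline D\otimes(b_{\alpha_0}-b_{-\delta}).
\end{equation}
Here $\overline D$ is spanned by the vectors $\bar x_\pm=\sum_Sb_{\pm\gamma_S}$, and $\overline E$ has the orthogonal basis
\[
\bar x_+\otimes b_{\alpha_0},\qquad\bar x_-\otimes b_{\alpha_0},\qquad\bar x_+\otimes b_{-\delta},\qquad\bar x_-\otimes b_{-\delta}.
\]
By \eqref{eq:XE}, some vector of $\overline X$ involves one of the two vertices $b_{\alpha_0}\otimes b_{\alpha_0}$ and $b_{-\delta}\otimes b_{-\delta}$. Call this vertex $b$. Lemma \ref{lem:support} shows that $b\in\G$.

The orthogonal projection of $b$ onto $\overline E$ is $\frac18\bar x_+\otimes b_{\alpha_0}$ or $\frac18\bar x_-\otimes b_{-\delta}$. If $b$ were in $\overline X$, this projection would lie in $\overline X\cap\overline E$, contrary to \eqref{eq:XE}. So $b$ is a witness for $V$. Its weight is twice a root, which is an extremal weight of $V(2\ta)$. Hence $b\in\B(2\ta)$, and $b$ is a witness for $V(2\ta)$.
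\end{proof}

\section{Type A}\label{sec:A}

This section gives a short proof of Watanabe's result in type A. The isomorphism given by complementing a column, used in Lemma \ref{lem:pieri}, goes back to \cite{W3}.

\subsection{Setup}\label{sec:Aset}

We work with $\mathfrak{gl}_N$, so that highest weights are partitions with at most $N$ rows. Write $\varpi_k$ for the column of length $k$, for $0\leq k\leq N$. The algebra $\kk$ is the Lie algebra of the orthogonal group $O_N$ of the form $\sum_k(-1)^kx_k^2$.

We recall some classical facts (see \cite{GW} and \cite{We}). The irreducible $O_N$-modules $W_\mu$ are self-dual. They are indexed by the \emph{admissible} partitions $\mu$, meaning those whose first two columns have total length at most $N$. Moreover:
\begin{itemize}
\item[(a)] $W_\mu\otimes\C^N$ is the direct sum of the $W_\nu$ for which $\nu$ is admissible and differs from $\mu$ by one box.
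\item[(b)] For $\mu$ admissible, $V^1(\mu)$ is the direct sum of $W_\mu$ and modules $W_\nu$ with $|\nu|<|\mu|$.
\item[(c)] The $O_N$-invariants in $V^1(\lambda)$ have dimension $1$ if all parts of $\lambda$ are even, and dimension $0$ otherwise.
\end{itemize}

In this section, isomorphisms of graphs must preserve the colors, the labels $\beta_i$, and the weights modulo $2$ in $(\mathbb{Z}/2)^N$. Let $C(\lambda)$ be the component of $b^-_\lambda$ in $\Gamma(\lambda)$. Call a component \emph{trivial} if it is isomorphic to $C(0)$, and let $\tau$ denote the number of trivial components. The trivial components are the highest weight elements with all parts even. So (c) gives
\begin{equation}\label{eq:tau}
\tau(\Gamma(\B))=\dim(V^1)^{O_N}.
\end{equation}

\subsection{The Components $C(\mu)$}

\begin{lemma}\label{lem:pieri}
For every partition $\lambda$ and $0\leq k\leq N$, we have $C(\lambda+\varpi_k)\cong C(\lambda+\varpi_{N-k}+\varpi_N)$. If two partitions $\mu$ and $\nu$ differ by one box, then $C(\mu)\otimes\B(\varpi_1)$ has a component isomorphic to $C(\nu)$.
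\end{lemma}

\begin{proof}
The vertices of $\Gamma(\varpi_k)$ are the $k$-element subsets of $\{1,\dots,N\}$. If a subset contains exactly one of $i$ and $i+1$, then $\beta_i=1$ and $\tilde B_i$ exchanges these two letters. Otherwise $\beta_i=0$. So this graph is connected, and taking complements gives $C(\varpi_k)\cong C(\varpi_{N-k}+\varpi_N)$.

By \eqref{eq:tensor}, the map $c\mapsto c\otimes b^-_\lambda$ carries edges to edges. Hence, for any $\kappa$, the graph $C(\kappa+\lambda)$ is the component of $C(\kappa)\otimes\B(\lambda)$ that contains $C(\kappa)\otimes b_\lambda^-$. Its isomorphism class depends only on that of $C(\kappa)$ and on $\lambda$. This proves the first assertion.

If $\nu$ is obtained from $\mu$ by adding a box, the lowest weight element of $\B(\nu)\subseteq\B(\mu)\otimes\B(\varpi_1)$ has the form $b_\mu^-\otimes v$. This gives the required component. If a box is removed, write $\mu=\lambda+\varpi_k$ and $\nu=\lambda+\varpi_{k-1}$. By the first assertion, we may replace these by $\lambda+\varpi_{N-k}+\varpi_N$ and $\lambda+\varpi_{N-k+1}+\varpi_N$, which brings us back to the previous case.
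\end{proof}

\begin{lemma}\label{lem:distinct}
The graphs $C(\mu)$, for $\mu$ admissible, are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Set $r=\lfloor N/2\rfloor$. If the first column of $\mu$ is longer than $N/2$, apply the first assertion of Lemma \ref{lem:pieri} to that column. In all cases we obtain $C(\mu)\cong C(\pi+\eta\varpi_N)$, where $\pi$ has at most $r$ rows and $\eta\in\{0,1\}$. The value $\eta=1$ occurs only when $\pi$ has fewer than $N/2$ rows, and the pair $(\pi,\eta)$ determines $\mu$. Adding $\varpi_N$ only shifts the weights. We recover $\pi$ and $\eta$ from the labels $\beta_1,\beta_3,\dots,\beta_{2r-1}$ and the weights modulo $2$.

First consider the $\mathfrak{gl}_3$ crystal $\B(a\varpi_1)$, whose vertices are determined by their weights. If $k<a$ is even, then $(0,k,a-k)$ is adjacent to $(0,k+1,a-k-1)$. If $k<a$ is odd, these two vertices are joined by the path
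\[
(0,k,a-k),\quad(1,k-1,a-k),\quad(1,k,a-k-1),\quad(0,k+1,a-k-1).
\]
So $(0,0,a)$ and $(0,a,0)$ lie in the same component.

It follows that, in the weight of an extremal vertex of $\B(\pi)$, we can replace three consecutive entries $0,0,a$ by $0,a,0$ without leaving the component. Start from $b^-_\pi$, of weight $(0,\dots,0,\pi_r,\dots,\pi_1)$, and slide the entries $\pi_r,\dots,\pi_1$ to the left in turn. We reach the extremal vertex of weight
\[
\omega_0=(0,\pi_r,0,\pi_{r-1},\dots,0,\pi_1),
\]
with a final $0$ appended if $N$ is odd. At this vertex,
\begin{equation}\label{eq:top}
(\beta_1,\beta_3,\dots,\beta_{2r-1})=(\pi_r,\dots,\pi_1).
\end{equation}

Now let $b$ be any vertex of $\B(\pi)$. Move $b$ to the bottom of its strings of colors $1,3,\dots,2r-1$. The resulting weight $\omega$ has nonnegative entries and satisfies $\omega_{2p}-\omega_{2p-1}\geq\beta_{2p-1}(b)$ for all $p$. Since $\omega$ is a weight of $V^1(\pi)$, the sum of any $s$ of the numbers $\beta_{2p-1}(b)$ is at most $\pi_1+\dots+\pi_s$. Together with \eqref{eq:top}, this shows that the labels determine $\pi$.

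If $b$ satisfies \eqref{eq:top}, then $\omega=\omega_0$, because the entries of $\omega$ sum to $|\pi|$. Suppose that $\pi$ has fewer than $N/2$ rows. If $N$ is odd, the last entry of $\wt b$ is $0$. If $N$ is even, then $\pi_r=0$ and the first entry of $\wt b$ is $0$. In $C(\pi+\eta\varpi_N)$ the same entry equals $\eta$, so $\eta$ is determined as well.
\end{proof}

\subsection{The Branching Rule}

\begin{theorem}[cf.\ \cite{W2}, \cite{W3}]\label{thm:A}
Every component of $\Gamma(\lambda)$ is isomorphic to $C(\mu)$ for a unique admissible $\mu$. The number of components isomorphic to $C(\mu)$ is the multiplicity of $W_\mu$ in $V^1(\lambda)$. The values of $\beta_i$ on $C(\mu)$ are the absolute values of the eigenvalues of $y_i$ on $W_\mu$. In particular, $\Gamma(\lambda)$ is realizable.
\end{theorem}

\begin{proof}
Set $\B_n=\B(\varpi_1)^{\otimes n}$. Using Lemma \ref{lem:pieri}, Lemma \ref{lem:distinct} and (a), we construct inductively unions of components $Y_n\subseteq\B_n$ with $Y_{n+1}\subseteq Y_n\otimes\B(\varpi_1)$. The set $Y_n$ consists of one copy of $C(\mu)$ for each summand $W_\mu$ of $(\C^N)^{\otimes n}$.

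Let $Z_n$ be the complement of $Y_n$. By \eqref{eq:tau}, no $Z_n$ contains a trivial component. Also $Z_n\otimes\B_p\subseteq Z_{n+p}$.

Suppose that $c\in Z_n$. Choose a partition $\kappa$ with $\kappa_i-\kappa_{i+1}=\beta_i(c)$ for all $i$. By \eqref{eq:tensor}, all labels vanish at $c\otimes b^+_\kappa$. So this is a highest weight element whose parts all have the same parity. After adding $\varpi_N$ to $\kappa$ if necessary, it is a trivial component. Since $\B(\kappa)$ embeds in $\B_{|\kappa|}$, this is a contradiction.

Hence $Z_n$ is empty for all $n$. This proves the first assertion, and it shows that the components of $C(\mu)\otimes\B(\varpi_1)$ are exactly the $C(\nu)$ with $\nu$ as in (a).

The components of $\B_n$ are therefore of the form $C(\nu)$ with $|\nu|\leq n$. If $\nu$ is admissible and $|\nu|=n$, then the number of copies of $C(\nu)$ is the number of standard tableaux of shape $\nu$. This is also the number of copies of $\B(\nu)$ in $\B_n$, and each of these contains $C(\nu)$. So, for $\mu$ admissible, $\Gamma(\mu)$ consists of $C(\mu)$ and components $C(\nu)$ with $|\nu|<|\mu|$.

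Inverting these triangular relations in the free abelian group on isomorphism classes gives
\begin{equation}\label{eq:inv}
C(\mu)=\Gamma(\mu)+\sum_{|\nu|<|\mu|}a_\nu\Gamma(\nu),
\end{equation}
where $\nu$ runs over admissible partitions and $a_\nu\in\mathbb{Z}$. Let $\chi_\mu$ be the virtual $O_N$-module $V^1(\mu)+\sum a_\nu V^1(\nu)$. Write $\langle\ ,\ \rangle$ for the pairing of characters of $O_N$. By \eqref{eq:tau}, for every partition $\kappa$ we have
\[
\tau\big(C(\mu)\otimes\B(\kappa)\big)=\langle\chi_\mu,V^1(\kappa)\rangle.
\]
The left side vanishes when $|\kappa|<|\mu|$, since tensoring with $\B(\varpi_1)$ changes the size of a partition by one. By (b), the difference $\chi_\mu-W_\mu$ is a combination of the $V^1(\kappa)$ with $|\kappa|<|\mu|$, and $W_\mu$ is orthogonal to all of these. Hence $\chi_\mu=W_\mu$.

Now write $\Gamma(\lambda)=\sum n_\mu C(\mu)$. Tensoring with $\B(\kappa)$ and applying $\tau$ gives
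\[
\langle V^1(\lambda),V^1(\kappa)\rangle=\sum_\mu n_\mu\langle W_\mu,V^1(\kappa)\rangle
\]
for all $\kappa$. By (b), $n_\mu$ is the multiplicity of $W_\mu$ in $V^1(\lambda)$. Finally, the assertion about $\beta_i$ holds for each pair $\Gamma(\nu)$, $V^1(\nu)$ and is additive. It therefore follows from \eqref{eq:inv} and $\chi_\mu=W_\mu$.
\end{proof}

\section{The Main Theorems}\label{sec:main}

Set $\lambda_0=\ta$ if $\g$ has two root lengths, and $\lambda_0=2\ta$ if $\g$ is of type D or E.

\begin{theorem}\label{thm:main}
If $\g$ is of type A, then $\Gamma(\lambda)$ is realizable for all $\lambda\in P^+$. If $\g$ is not of type A, then $\Gamma(\lambda)$ is not realizable for any $\lambda\in\lambda_0+2P^+$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:A}. In the other types, $V(\lambda_0)$ has a witness by Proposition \ref{prop:nsl} or Proposition \ref{prop:DE}. Now apply Lemma \ref{lem:prop} and Proposition \ref{prop:obs}.
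\end{proof}

\begin{theorem}\label{thm:red}
If $\g$ is not of type A, then $V(\lambda_0)$ has a simple $\Ui$-submodule $W$ such that $\overline W$ is a reducible $\mathcal{A}$-module.
\end{theorem}

\begin{proof}
Choose $(J,m)$ so that $V(\lambda_0)$ has a witness. Write $V(\lambda_0)$ as an orthogonal direct sum of simple $\Ui$-modules $W$. Then $\C\B(\lambda_0)$ is the direct sum of the $\mathcal{A}$-modules $\overline W$.

By Lemma \ref{lem:support}, the space $\C\G$ is preserved by every $\mathcal{A}$-endomorphism. So it is the direct sum of its intersections with the $\overline W$. If $\overline W\subseteq\C\G$, then $W\subseteq X$ by Section \ref{sec:lim}. Thus, if every $\overline W$ were irreducible, we would have $\C\G\subseteq\overline X$. This contradicts the existence of a witness.
\end{proof}

\section{An Example: Type $D_4$}\label{sec:ex}

In type $D_4$ the components behind Proposition \ref{prop:DE} can be written down. At the vertex $b_{\gamma_S}$ we have $\beta_1=\beta_2=\beta_3=1$, and $\beta_0$ is $0$ or $1$ according as $|S|$ is even or odd. From \eqref{eq:tensor} one finds two components of $\Gamma(2\ta)$:
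\begin{align*}
C_+&=\{b_{\gamma_S}\otimes b_{\alpha_0}\}\cup\{b_{\gamma_S}\otimes z_0\}\cup\{b_{\gamma_S}\otimes b_{-\alpha_0}\mid|S|\text{ even}\},\\
C_-&=\{b_{\gamma_S}\otimes b_{-\delta}\}\cup\{b_\gamma\otimes b_{-\ta}\mid\gamma>0\}.
\end{align*}
Each has $20$ vertices. On each of them, every $\beta_i$ takes the values $2,1,0$ with multiplicities $8,8,4$.

Here $\kk\cong\mathfrak{sl}_2^{\oplus4}$, and these labels match the eigenvalues on the sum of the five-dimensional simple modules of the four factors. That sum occurs only once in $V^1(2\ta)$. The vector $\bar x_+\otimes(b_{\alpha_0}-b_{-\delta})$, of the form appearing in \eqref{eq:XE}, involves both $C_+$ and $C_-$.

\begin{remark}
We have not determined all the components of $\Gamma(\lambda)$ outside type A. Nor have we determined the exact set of weights $\lambda$ for which $\Gamma(\lambda)$ is realizable. The role of $D_4$ recalls the theory of Kazhdan--Lusztig cells, where Garfinkle and Vogan \cite{GV} supplement the rank two operators with an operator attached to $D_4$. We do not know whether one additional operator of this kind makes the crystal limits of all simple modules irreducible in types D and E.
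\end{remark}

\small
\section{Appendix: Index of Notation}

\noindent{\bf Section 2:} $\g$, $\theta$, $\kk$, $\pp$, $y_i$, $\Delta$, $V^1(\lambda)$, $\B(\lambda)$, $b^\pm_\lambda$, $\beta_i$, $\tilde B_i$, $\Gamma(\lambda)$, $b_\gamma$, $z_i$

\medskip
\noindent{\bf Section 3:} $\U$, $\Ui$, $B_i$, $[k]_i$, $\mathbb{K}$, $V(\lambda)$, $\overline Y$, $p_Y$, $\mathcal{A}$

\medskip
\noindent{\bf Section 4:} $J$, $m$, $X$, $X^1$, $\G$

\medskip
\noindent{\bf Section 5:} $\gamma_S$, $\delta$, $v_\gamma$, $t_i$, $x_\pm$, $u_\pm$, $D$, $E$

\medskip
\noindent{\bf Section 6:} $\varpi_k$, $W_\mu$, $C(\lambda)$, $\tau$

\medskip
\noindent{\bf Section 7:} $\lambda_0$

\end{document}
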